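\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propos}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\cal F}}
\def\cU{{\cal U}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Sharp local equilibrium and the wall layer\\ of a stationary silo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We consider the invariant measure of the uniform q-model in a silo of width
$N$ with absorbing walls. Barros, Ferrari, Garcia and Mart\'{\i}nez (2002)
proved that the loads of finitely many grains near $rN$, $0<r<1$, divided by
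$N^2$, converge weakly to independent gamma variables. We find all the sets of
grains on which a gamma approximation holds in total variation. If $d_i$ is the
distance from $i$ to the walls, the loads in a set $I=I_N$ approach independent
gammas with the exact means if and only if
$\sum_{i,k\in I}\max(d_i,d_k)^{-2}\to0$. The distance is at most
$C\sum_{i\in I}1/d_i$, and the resulting order $|I|/N$ is exact near $rN$ for
all but finitely many $r$. Near the walls each gamma variable has to be
multiplied by an arrival time of a Poisson process. With this correction the
approximation holds if and only if $|I|=o(N)$. We also prove the two limits for
the covariances that those authors proposed on numerical grounds. Finally we
extend their weak limit theorem to every dimension, to integrable grain weights,
and to every splitting rule that sometimes divides the load.

\vskip 3mm
{\bf Key words:} q-model, local equilibrium, total variation, boundary layer.

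{\bf AMS Classification:} 60K35, 60K37, 82C22

\section{Introduction}

The q-model describes how load travels down a pile of grains. In a silo of
width $N$, grain $i$ of layer $t$ has its own weight $V_t(i)$ and carries a
total load $W_t(i)$. It rests a uniform fraction $U_t(i)$ of this load on grain
$i-1$ of the layer below, and the rest on grain $i+1$. Whatever is put on a wall
is lost. Thus $W_t(0)=W_t(N+1)=0$ and, for $1\le i\le N$,
\begin{equation}\label{evol}
W_t(i)=V_t(i)+U_{t-1}(i+1)W_{t-1}(i+1)+(1-U_{t-1}(i-1))W_{t-1}(i-1).
\end{equation}
Barros, Ferrari, Garcia and Mart\'{\i}nez (2002) proved that this chain has a
unique invariant measure $\mu^N$, with means $w(i)=i(N+1-i)$. Their main theorem
states that, seen from site $[rN]$ and divided by $N^2$, the loads converge
weakly to independent gamma variables of shape $2$ and mean $r(1-r)$. It
concerns a fixed number of grains at a macroscopic distance from the walls, and
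its proof, by compactness, gives no rate.

We determine how far this product description extends. We compare the two laws
in total variation on an arbitrary set of grains, give a necessary and
sufficient condition for the distance to vanish, and find its order in the
interior. For an interval the condition is that its length be negligible with
respect to its distance to the walls. We also find what replaces the product
measure at a wall. There $W(i)/N$ converges to a gamma variable times the $i$th
point of an independent Poisson process, and the corresponding correction is
accurate on any $o(N)$ grains.

The proof runs, with the same fractions $U$, a weightless silo $\eta$ that is
fed from the walls and whose law is a product of gammas. One would like the
ratio $W/\eta$ to be independent of $\eta$. This is false: at the center the
variance of $W(i)$ is smaller than $w(i)^2/2$, so that $\mu^N$ is not a mixture
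of products of gammas of shape $2$. What is true is that, given the time
reversed fractions and some other variables independent of $\eta$, the vector
$W$ is an explicit one-to-one function of $\eta$. Its Jacobian is governed by the
intersections of two random walks, which we bound by a martingale argument. A
separate argument, which needs no explicit invariant measure, gives the weak
limit for general splitting rules in any dimension.

The model is due to Liu {\it et al.} (1995) and Coppersmith {\it et al.} (1996),
who found the gamma measures; see Snoeijer and van Leeuwen (2002) for other
splitting rules. We know of no later improvement of the limit theorem for
absorbing walls. The fractions define the beta random walk of Barraquand and
Corwin (2017), which is a discrete time version of the
Kipnis--Marchioro--Presutti (KMP) model (Barraquand and Casini (2025)). Its time
reversal was used by Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen (2019). The idea
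of dividing by a coupled equilibrium system comes from De Masi, Ferrari and
Gabrielli (2024), who proved in this way that the boundary driven KMP state is a
mixture of product measures. Mixtures over uniform order statistics were found
for harmonic models by Carinci {\it et al.} (2024); see also Giardin\`a, Redig
and van Tol (2024). Lemma \ref{burke} below is an adaptation of these ideas. For
such mixtures Redig and van Tol (2026) obtain local equilibrium with error
$O(1/N)$ for fixed moments, and Gon\c{c}alves {\it et al.} (2022) prove local
equilibrium in total variation on mesoscopic boxes for a reaction-diffusion
model. The limit field in Theorem \ref{general} is the invariant density of a
walk in a space-time random environment, studied by Boldrighini, Minlos and
Pellegrinotti (1997) and Rassoul-Agha and Sepp\"al\"ainen (2005). Martingale
expansions like the one we use for it appear in Ferrari and Fontes (1998).

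\section{Definitions and results}

Let the $U_t(i)$ be independent and uniform in $[0,1]$. Let the $V_t(i)$ be
independent of them, iid and positive, with mean $1$ and variance
$\alpha<\infty$. Put
\[
L=N+1,\qquad \Lambda^N=\{1,\dots,N\},\qquad w(i)=i(L-i),\qquad
d_i=i\wedge(L-i),
\]
so that $Ld_i/2\le w(i)\le Ld_i$. For a vector $\theta$ with positive entries,
$\gamma_\theta$ denotes both the product of gamma laws with shape $2$ and means
$\theta_i$, and its density
\[
\gamma_\theta(x)=\prod_i 4x_i\theta_i^{-2}e^{-2x_i/\theta_i}.
\]
We write $\gamma_1$ when all means are one, and $\nu^N=\gamma_w$. A subscript
$I$ indicates the marginal on $I\subset\Lambda^N$, and $\|\cdot\|$ is the total
variation distance. Constants $C$ may change from line to line and never depend
on $N$, $I$ or the sites.

We begin with the covariances $\sigma^N(i,k)$ of $\mu^N$. They vanish when $i-k$
is odd, because \eqref{evol} splits into two independent systems. For
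$(x,y)\in[0,1]^2$ let
\[
u=x+y-1,\qquad v=|x-y|,\qquad F=v(1-3u^2+v^2),\qquad
K=\tfrac14(F-\widetilde F),
\]
where $\widetilde F$ is the harmonic function in the square with the same
boundary values as $F$.

\begin{thm}\label{cov}
Uniformly over sites $i\ne k$ of equal parity,
\begin{align*}
\sigma^N(i,k)&=N^3K(i/L,k/L)+o(N^3),\\
\sigma^N(i,i)&=\tfrac12w(i)^2+\tfrac32N^3K(i/L,i/L)+o(N^3).
\end{align*}
The function $r\mapsto K(r,r)$ is negative at $1/2$ and has finitely many zeros
in $(0,1)$. For fixed $i\neq k$ of equal parity,
$\sigma^N(i,k)/N^2\to i\wedge k$ and $\sigma^N(i,i)/N^2\to i(i+3)/2$.
\end{thm}

Up to the parity restriction, these are the limits proposed by Barros {\it et
al.} (2002). Indeed $-3K$ vanishes on the boundary and solves
$-\Delta(-3K)=3\sqrt2\,(6x(1-x)-1)\,\delta$, where $\delta$ is arc length on the
diagonal. This is their equation without a term whose coefficient is zero almost
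everywhere. Also $(w(1)^2-2\sigma^N(1,1))/N^2\to-3$, as they observed
numerically.

Our main result is the following. Define
\[
\cH(I)=\sum_{i,k\in I}(d_i\vee d_k)^{-2}.
\]

\begin{thm}\label{main}
(a) There is $C=C(\alpha)$ such that for all $N$ and $I\subset\Lambda^N$,
\[
\|\mu^N_I-\nu^N_I\|\le C\sum_{i\in I}\frac1{d_i}.
\]
(b) Let $r\in(0,1)$ be none of the finitely many zeros of $K(r,r)$. There are
$c,\delta>0$ such that for large $N$ and all
$I\subset[(r-\delta)N,(r+\delta)N]$,
\[
\|\mu^N_I-\nu^N_I\|\ge c\,|I|/N .
\]
(c) For any sequence of sets $I=I_N\subset\Lambda^N$,
\[
\|\mu^N_I-\nu^N_I\|\to0\quad\hbox{if and only if}\quad\cH(I)\to0 .
\]
\end{thm}

If one keeps the constant mean $N^2r(1-r)$ of the original theorem, the size of
the window is limited by the variation of the profile.

\begin{cor}\label{window}
Let $r\in(0,1)$ and $I=\{i\in\Lambda^N:|i-[rN]|\le\ell_N\}$. The total variation
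distance between the law of $(W(i)/N^2)_{i\in I}$ under $\mu^N$ and the product
of gammas with shape $2$ and mean $r(1-r)$ is $O(1/N)$ for bounded $\ell_N$. It
tends to zero if and only if $\ell_N=o(N^{2/3})$ when $r\ne1/2$, and if and only
if $\ell_N=o(N^{4/5})$ when $r=1/2$.
\end{cor}

To describe the walls, divide $\Lambda^N$ into four classes, according to the
parity of $i$ and to whether $i\le L/2$. Attach to the classes independent rate
one Poisson processes $\Gamma_1<\Gamma_2<\cdots$ on $(0,\infty)$, and put
$\xi_i=\Gamma_{d_i}/d_i$, using the process of the class of $i$. With $\eta$ of
law $\gamma_1$ and independent of $\xi$, let
\[
\pi^N=\hbox{ law of }\ (w(i)\,\eta_i\,\xi_i:\ i\in\Lambda^N).
\]

\begin{thm}\label{wall}
There is $C=C(\alpha)$ such that for all $N$ and $I\subset\Lambda^N$,
\[
\|\mu^N_I-\pi^N_I\|\le C(|I|/N)^{1/3}.
\]
For a sequence $I=I_N$, this distance tends to zero if and only if $|I|=o(N)$.
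In particular $(W(i)/N)_{i\ge1}$ converges in law to
$(\eta_i\Gamma_i)_{i\ge1}$, with one Poisson process for each parity.
\end{thm}

We do not claim that the exponent $1/3$ is optimal.

The last result gives up total variation in exchange for generality. Let
$q_t(x,\cdot)$, $x\in\Z^d$, $t\in\Z$, be iid copies of a random probability
vector $q$ on $\Z^d$. Grain $x$ of layer $t$ rests the fraction $q_t(x,y)$ of its
load on grain $x+y$ of layer $t+1$. We only assume that $q$ is not almost surely
a point mass, that is,
\[
\lambda:=\E\sum_yq(y)^2<1 .
\]
The grain weights are iid, independent of the fractions, nonnegative and of mean
one. For finite $\Lambda\subset\Z^d$ let $W^\Lambda$ be the stationary loads of
layer $0$ when load leaving $\Lambda$ is lost, and let $w^\Lambda=\E W^\Lambda$.
Let $\zeta_n$ be the loads of layer $0$ in the infinite silo with weightless
grains, when a unit load is put on each grain of layer $-n$.

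\begin{thm}\label{general}
Each $\zeta_n(x)$ converges in $L^2$ to a limit $\zeta(x)$, and the law of
$\zeta$ is invariant for the infinite weightless silo. If this silo has an iid
invariant measure with mean one and finite variance, it is the law of $\zeta$.
Along any sequence of finite sets $\Lambda$ which eventually contains each site,
\[
\frac{\E|W^\Lambda(x)-w^\Lambda(x)\zeta(x)|}{\max w^\Lambda}\to0
\qquad\hbox{for all }x\in\Z^d .
\]
\end{thm}

For instance, let the fractions in \eqref{evol} have any law with mean $1/2$ not
concentrated on $\{0,1\}$. Then $W([rN]+\cdot)/N^2$ converges in law to
$r(1-r)\zeta$. For Dirichlet fractions in any dimension, $\zeta$ is a product of
gammas.

Theorem \ref{cov} and the moment estimates are proved in Section \ref{s3}. The
change of variables is carried out in Section \ref{s4}. Theorems \ref{main} and
\ref{wall} are proved in Section \ref{s5}, and Theorem \ref{general} in Section
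\ref{s6}.

\section{The finite stationary silo}\label{s3}

We may assume $N\ge2$. We write $\|\cdot\|_p$ for the $L^p(\P)$ norm and
$|\cdot|$ for the Euclidean norm of a vector. Let the layers be indexed by $\Z$.
The letter $z=(j,t)$ stands for a grain with $j\in\Lambda^N$ and $t\le0$. For a
field $Z$ we write $Z_z=Z_t(j)$, and we abbreviate $Z_0(i)$ to $Z_i$.

Let $p_z(i)$ be the fraction of the load of $z$ that reaches $(i,0)$. It is a
sum over paths in $\Lambda^N$ of products of fractions. For $t=-n$ it is
measurable with respect to $\cU_n=\sigma(U_s:-n\le s<0)$, and its mean is the
kernel of a killed simple random walk, which decays exponentially in $n$. Hence
\begin{equation}\label{series}
W_i=\sum_zV_z\,p_z(i)
\end{equation}
converges in $L^2$, and in every $L^p$ if $V\equiv1$. It is layer $0$ of a
stationary solution of \eqref{evol}, so it has law $\mu^N$.

Let $\eta_t(0),\eta_t(L)$, $t\in\Z$, be new independent variables of law
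$\gamma_1$. Summing over paths again, let $\eta$ be the stationary solution of
\eqref{evol} with $V\equiv0$ and these boundary values. Let $H$ be the one with
$V\equiv0$ and boundary values $0$ and $L\eta_t(L)$. Define
\[
X=\frac H\eta,\qquad
B_t(i)=\frac{U_{t-1}(i+1)\,\eta_{t-1}(i+1)}{\eta_t(i)} ,
\]
and let $D_t$ be the pair of loads that layer $t-1$ of $\eta$ discharges on the
walls. Given $B$, the \emph{upward walk} jumps from $(j,t)$ to $(j+1,t-1)$ with
probability $B_t(j)$, and otherwise to $(j-1,t-1)$. It stops at the walls.

\begin{lemma}\label{burke}
For each $t$ the variables $\eta_t(i)$, $B_s(i)$ and $D_s$, with $i\in\Lambda^N$
and $s\le t$, are independent. The $\eta_t(i)$ have law $\gamma_1$ and the
$B_s(i)$ are uniform. The vector $X_t$ is a function of $(B_s)_{s\le t}$. Its
restrictions to the two parities are independent, and each has the law of the
corresponding order statistics of $N$ uniform points in $[0,L]$.
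\end{lemma}

\proof A uniform fraction cuts a $\gamma_1$ variable into two independent
exponentials of mean $1/2$. Conversely, the sum of two such exponentials has law
$\gamma_1$, and the share of the first one is uniform and independent of the
sum. So if layer $t-1$ has law $\gamma_1$, the components of $(\eta_t,B_t,D_t)$
are independent and have the stated laws. Thus $\gamma_1$ is invariant. It is
the law of $\eta_t$, because a load put on a remote layer is eventually
absorbed. Induction from an arbitrary earlier layer gives the independence.

We have $0\le X\le L$, $X_t(0)=0$, $X_t(L)=L$ and
\begin{equation}\label{xeq}
X_t(i)=B_t(i)X_{t-1}(i+1)+(1-B_t(i))X_{t-1}(i-1).
\end{equation}
Hence $X_t(i)/L$ is the probability, given $B$, that the upward walk from
$(i,t)$ stops at $L$. Iterating \eqref{xeq} from any bounded condition in the
remote past leads to this same limit. Given the order statistics of one parity,
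those of the other parity are independent and uniform between their neighbors.
This is the rule \eqref{xeq}, and it identifies the law. The two parities use
disjoint sets of variables $B$. \qed

Let $P_i(z)$ be the probability, given $B$, that the upward walk from $(i,0)$
visits $z$. The $\eta$-load on an edge equals both the upper load times the
downward fraction and the lower load times the upward probability. Multiplying
along paths,
\begin{equation}\label{rev}
\eta_z\,p_z(i)=\eta_i\,P_i(z),\qquad
\eta_z=A_z+\sum_{k\in\Lambda^N}\eta_kP_k(z).
\end{equation}
Here $A_z$ is the part of $\eta_z$ absorbed by time $0$. By the same path
identity it is a function of $(B_s,D_s)_{s\le0}$, and it is positive if
$t\le-N$. Put
\[
M_{ik}=\sum_zV_z\,p_z(i)p_z(k).
\]

\begin{lemma}\label{inter}
We have $\|M_{ik}\|_2\le Cd_i$ and $\sum_{z=(j,t)}j^2\,\E p_z(i)^2\le CNi^2$.
\end{lemma}

\proof Given $B$, run independent upward walks from $(i,0)$ and $(k,0)$. By
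\eqref{xeq} the values $Y_n,Y_n'$ of $X$ at their positions are independent
martingales. If $\psi\ge0$ is concave in each variable on $[0,L]^2$, then
$\psi(Y_n,Y'_n)$ is a supermartingale. Let $c_z$ be its mean decrease in one
step when both walks are at $z$. Then
$\sum_zP_i(z)P_k(z)c_z\le\psi(X_i,X_k)$, and \eqref{rev} gives
\begin{equation}\label{path}
\sum_zp_z(i)p_z(k)\,\eta_z^2c_z\le\eta_i\eta_k\,\psi(X_i,X_k).
\end{equation}
For $z=(j,-n)$ the variable $\eta_z^2c_z$ is independent of $\cU_n$. Write
$X^\pm=X_{-n-1}(j\pm1)$.

For $\psi=x\wedge y$ and for $\psi=L-x\vee y$ we have
$c_z=B_z(1-B_z)(X^+-X^-)$. By Lemma \ref{burke},
$\E\eta_z^2c_z=\frac32\cdot\frac16\cdot2=\frac12$. Now any nonnegative variables
$f_n$ satisfy
\[
\Bigl\|\sum_n\E(f_n|\cU_n)\Bigr\|_2\le2\Bigl\|\sum_nf_n\Bigr\|_2,
\]
as one sees by pairing with $g\ge0$ and applying Doob's inequality to
$\sup_n\E(g|\cU_n)$. Take for $f_n$ the contribution of layer $-n$ to
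\eqref{path}. This gives
\[
\Bigl\|\sum_zp_z(i)p_z(k)\Bigr\|_2\le C\min(\|X_i\|_2,\|L-X_i\|_2)\le Cd_i .
\]
The first bound follows, since $\E V_zV_{z'}\le1+\alpha$.

The function $\psi=xy(L-x\vee y)=Lxy-\frac12xy(x+y)-\frac12xy|x-y|$ is also
concave in each variable. For it $c_z\ge B_z(1-B_z)(X^+-X^-)(X^-)^2$, and
\[
\E\,(X^+-X^-)(X^-)^2=\frac{2j(j-1)L^2}{(L+1)(L+2)} .
\]
Taking expectations in \eqref{path} with $k=i$ gives
$\sum_zj(j-1)\E p_z(i)^2\le CNi^2$. The terms with $j=1$ are covered by the first
bound. \qed

The next identity is, for $c=0$, a form of the covariance equations of Barros
{\it et al.} (2002).

\begin{lemma}\label{ident}
Let $c\in\R$, $Z=W-cH$ and $m(j)=\E Z_j=w(j)-cj$. Then
\[
{\rm Cov}(Z_i,Z_k)=\tfrac12m(i)^2\one\{i=k\}
+\sum_{z=(j,t)}\kappa(j)\,\E\,p_z(i)p_z(k),
\]
where $\kappa(j)=\alpha+\frac14\bigl(m(j+1)^2+m(j-1)^2-2m(j)^2\bigr)$.
\end{lemma}

\proof Let $\Sigma$ be the covariance matrix minus $\frac12{\rm diag}(m^2)$. Its
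rows at $0$ and $L$ vanish. Suppose first that a layer were equal to
$(m(j)\eta_j)_j$, for which $\Sigma=0$. It would split into independent pieces
of variance $m(j)^2/4$, and the next layer would have means $m$ and
$\Sigma={\rm diag}\,\kappa$. For fixed means, second moments evolve affinely.
Therefore the stationary matrix solves
$\Sigma={\rm diag}\,\kappa+\E\,{\bf U}^T\Sigma{\bf U}$, where ${\bf U}$ is the
matrix of fractions in $\Lambda^N$. Iteration gives the formula. \qed

Let $i\le L/2$ and $c=L-i$. Then $m(j)=j(i-j)$, so $m(i)=0$ and
$|\kappa(j)|\le C(i^2+j^2)$. The last two lemmas give
\[
\|W_i-(L-i)\eta_iX_i\|_2\le C\sqrt N\,i .
\]
Take, for each parity, a new variable $G$ distributed as a sum of $L$
independent exponentials of mean one. The $GX_i/L$ of that parity, together with
$G$, are distributed as the corresponding partial sums. So we can realize the
vector $\xi$ of Section 2, independently of $(\eta_i)$, as
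\[
\xi_i=\frac GL\,\frac{X_i}i\quad(i\le L/2),\qquad
\xi_i=\frac GL\,\frac{L-X_i}{L-i}\quad(i>L/2).
\]
We have $\|G/L-1\|_2=L^{-1/2}$ and $\|\xi_i-1\|_2=d_i^{-1/2}$. Using reflection
for $i>L/2$, we obtain for all $i$
\begin{equation}\label{l2}
\Bigl\|\frac{W_i}{w(i)}-\eta_i\xi_i\Bigr\|_2\le\frac C{\sqrt N},\qquad
\Bigl\|\frac{W_i}{w(i)}-\eta_i\Bigr\|_2\le\frac C{\sqrt{d_i}} .
\end{equation}
The lower bounds need slightly more than second moments.

\begin{lemma}\label{ui}
The variables $N^{-3}(W_i-w(i)\eta_i)^2$, for $N\ge2$ and $i\in\Lambda^N$, are
uniformly integrable.
\end{lemma}

\proof The variance of $\sum_z(V_z-1)p_z(i)$ is $\alpha\E M_{ii}\le CN$, so we
may take $V\equiv1$. Then $a=\max_i\|W_i-w(i)\eta_i\|_3$ is finite, and we show
that $a\le CN^{3/2}$.

Fix $i$ and let $Z=W-w(i)\eta$. Let $h_n(j)=\E p_{(j,-n)}(i)$, extended by zero
outside $\Lambda^N$. For $n\ge1$ and $0\le j\le L$ put
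$g_n(j)=\frac12(h_{n-1}(j-1)-h_{n-1}(j+1))$. Then
\[
g_n(j)^2\le\tfrac12h_{n-1}(j-1)^2+\tfrac12h_{n-1}(j+1)^2-h_n(j)^2 .
\]
Summing with the weights $1$ and $(j-i)^2$,
\[
\sum_{n,j}g_n(j)^2\le1,\qquad
\sum_{n,j}(j-i)^2g_n(j)^2\le\sum_{n\ge0}|h_n|^2\le\E M_{ii}\le CN .
\]
Center the fractions and the incoming loads in \eqref{evol} and iterate. Since
$\E Z_i=0$, we get
\[
Z_i=\sum_{n\ge1}\sum_{j\in\Lambda^N}(2U_{-n}(j)-1)Z_{-n}(j)g_n(j)
+w(i)\sum_{n\ge1}\bigl(e_ng_n(0)-e_n'g_n(L)\bigr),
\]
where $e_n,e'_n$ are independent centered exponentials of variance one. Read
from the top layer down, both are sums of martingale differences. Such
differences satisfy $\|\sum f_n\|_3^2\le2\sum\|f_n\|_3^2$ (Rio (2009)). We have
$2\|2U-1\|_3^2=2^{-1/3}$ and $\|Z_{-n}(j)\|_3\le a+CN|j-i|$. Also
$w(i)\le L|j-i|$ for $j=0,L$. Hence $\|Z_i\|_3\le2^{-1/6}a+CN^{3/2}$, and we
conclude by maximizing over $i$. \qed

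\paragraph{Proof of Theorem \ref{cov}}
By \eqref{l2}, $W_i/N-\eta_i\Gamma_i\to0$ in $L^2$ for fixed $i$. This gives the
limits at the wall, since the variance of $\eta_i\Gamma_i$ is
$\frac32i(i+1)-i^2$.

Next consider the pair chain of Barros {\it et al.} (2002). Off the diagonal its
two coordinates are independent simple random walks. From $(j,j)$ it goes to
each of $(j+1,j+1)$, $(j-1,j-1)$ with probability $1/3$, and to each of
$(j+1,j-1)$, $(j-1,j+1)$ with probability $1/6$. Let $\tau$ be the first time a
coordinate hits a wall. For $z=(j,-n)$, $\E p_z(i)p_z(k)$ is the probability of
going from $(j,j)$ to $(i,k)$ in $n<\tau$ steps. The chain is reversible for the
weights $3/2$ on the diagonal and $1$ off it. Let $\beta=1$ if $i=k$ and
$\beta=2/3$ otherwise. By Lemma \ref{ident} with $c=0$, $\Sigma(i,k)/\beta$ is
the expected sum of $\kappa$ over the visits to the diagonal before $\tau$,
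starting from $(i,k)$. The expected number of these visits is
$\E M_{ik}/\beta\le CN$.

Divide positions by $L$ and let $F_n$ be the value of $F$ after $n$ steps. Off
the diagonal $(u,v)$ makes a simple planar step of length $2/L$, and $F_n$ has no
drift. On the diagonal its drift is $\frac2{3L}(1-3u^2+4/L^2)$, while
\[
\kappa(j)=\alpha+\tfrac12(L^2-6w(j)+1)=-\tfrac14L^2(1-3u^2)+\alpha+\tfrac12 .
\]
Optional stopping gives
$\Sigma(i,k)=\frac38\beta L^3(F_0-\E F_\tau)+O(N)$. Continue the chain after
$\tau$ by independent walks. Each coordinate is a simple random walk, and their
predictable covariation is $O(N)$ in mean. By the martingale invariance
principle, the rescaled chain converges to planar Brownian motion along any
convergent sequence of starting points. So
$\E F_\tau-\widetilde F(i/L,k/L)\to0$ uniformly, which proves the two expansions.

On the boundary of the square $|u|=1-v$ and $F=-2v+6v^2-2v^3$. There
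$F+u^2-v^2=1-2v(1-v)(2-v)>0$. As $u^2-v^2$ is harmonic and vanishes at the
center, $\widetilde F$ is positive at the center. Thus the real analytic
function $K(r,r)=-\widetilde F(r,r)/4$ is negative at $1/2$. The boundary values
of $\widetilde F+2(x+y)$ are $O(x^2+y^2)$. In polar coordinates $(s,\phi)$,
comparison with the harmonic function $s^{3/2}\cos\frac32(\phi-\frac\pi4)$ gives
$K(r,r)=r+O(r^{3/2})$. So the zeros do not accumulate at $0$, nor by symmetry at
$1$. \qed

\section{The conditional law of the loads}\label{s4}

Fix $I\subset\Lambda^N$. Let $\cF$ be generated by $V$, $(B_s,D_s)_{s\le0}$, the
two variables $G$, and $(\eta_k)_{k\in\Lambda^N\setminus I}$. Then $\xi$ is
$\cF$-measurable, while $\eta_I$ has law $\gamma_1$ and is independent of $\cF$.
Write $\E'=\E(\cdot|\cF)$ and $\theta_i=\E'W_i$, and let $\mu'$ be the
conditional law of $W_I$.

\begin{propos}\label{cond}
There is an $\cF$-measurable $\cE\ge0$ with $\|\cE\|_2\le C|I|/N$ such that
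\[
\|\mu'-\gamma_\theta\|\le\cE\,\max_{i\in I}\frac{w(i)}{\theta_i}.
\]
Moreover $\|W_i-\eta_i\theta_i\|_2\le C|I|^{1/2}d_i$ for $i\in I$.
\end{propos}

\proof Unless indicated, $i$ and $k$ run over $I$. Let
\[
m_{ik}=(\E'M_{ik}^2)^{1/2},\qquad
R=\sum_i\frac{m_{ii}}{\theta_i}
+\Bigl(\sum_{i,k}\frac{m_{ik}^2}{\theta_i^2}\Bigr)^{1/2}.
\]
We show that $\|\mu'-\gamma_\theta\|\le CR$. The first assertion then follows
from Lemma \ref{inter}, on taking for $\cE$ the expression $CR$ with $w(i)$ in
place of $\theta_i$.

\emph{Change of variables.} Fix the variables that generate $\cF$. By
\eqref{rev},
\[
p_z(i)=\frac{\eta_iP_i(z)}{A_z+\sum_{k\in\Lambda^N}\eta_kP_k(z)} ,
\]
so $W_I$ and $M$ are functions of $\eta_I\in(0,\infty)^I$. Their series converge
locally uniformly, since changing $\eta_I$ by bounded factors changes each term
by a bounded factor. Differentiating \eqref{series},
\begin{equation}\label{jac}
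\eta_k\frac{\partial W_i}{\partial\eta_k}=W_i\one\{i=k\}-M_{ik}.
\end{equation}
By the Cauchy--Schwarz inequality, the quadratic form of this symmetric matrix
at $x\in\R^I$ is at least $\sum_zV_z(A_z/\eta_z)\sum_ip_z(i)x_i^2$, which is
positive for $x\ne0$. So in the variables $\log\eta_i$ the map has a positive
definite Jacobian matrix on $\R^I$, and it is one-to-one. Put $T_i=W_i/\eta_i$.
The eigenvalues of $(M_{ik}/\sqrt{W_iW_k})$ lie in $[0,1)$. Hence the Jacobian
determinant of $\eta_I\mapsto W_I$ is $J\prod_iT_i$, with $0<J\le1$ and
$1-J\le\sum_iM_{ii}/W_i$.

Let $y_i=T_i/\theta_i-1$ and
\[
{\cal L}=\frac{\gamma_\theta(W_I)}{\gamma_1(\eta_I)}\,J\prod_iT_i
=J\exp\Bigl(2\sum_i\bigl[\log(1+y_i)-\eta_iy_i\bigr]\Bigr).
\]
For a Borel set $S$, the change of variables gives
$\gamma_\theta(S)\ge\E'({\cal L}\one\{W_I\in S\})$. Therefore
$\|\mu'-\gamma_\theta\|\le\E'(1-{\cal L})^+$. Since $\log(1+s)\ge s-s^2$ for
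$|s|\le1/2$, we obtain
\begin{equation}\label{three}
\|\mu'-\gamma_\theta\|\le3\,\E'|y|+2\,\E'\Bigl|\sum_i(\eta_i-1)y_i\Bigr|
+2\sum_i\frac{\E'(M_{ii}/\eta_i)}{\theta_i}.
\end{equation}
Here we bounded $(1-{\cal L})^+$ by $2|y|$ when $|y|>1/2$, and used
$T_i\ge\theta_i/2$ and $2|y|^2\le|y|$ otherwise.

\emph{Dependence of $T_i$ on $\eta_i$.} Let $b_i$ be the value of $M_{ii}$ when
$\eta_i$ is replaced by $1$. As functions of $\eta_i$, $p_z(i)$ is nondecreasing
and $p_z(i)/\eta_i$ is nonincreasing. So $M_{ii}\le b_i(1\vee\eta_i^2)$, and
$M_{ii}\ge b_i$ when $\eta_i\ge1$. The latter gives $\E'b_i^2\le Cm_{ii}^2$.
Since $\E\eta_i^{-1}<\infty$, the last term of \eqref{three} is at most $CR$.

Let $\E_i$ denote integration over $\eta_i$ alone, and put
$\widehat T_i=\E_iW_i=\E_i(\eta_iT_i)$. By \eqref{jac},
$\partial T_i/\partial\eta_i=-M_{ii}/\eta_i^2$. So $T_i$ differs from its value at
$\eta_i=1$ by at most $b_i(\eta_i+\eta_i^{-1})$, and
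\begin{equation}\label{self}
|T_i-\widehat T_i|\le Cb_i(\eta_i+\eta_i^{-1}).
\end{equation}
At a cost $CR$ we may thus replace $y_i$ in \eqref{three} by
$\hat y_i=\widehat T_i/\theta_i-1$. This variable does not depend on $\eta_i$,
and $\E'\hat y_i=0$.

\emph{Dependence on the other coordinates.} The density of $\log\eta_k$ is
log-concave, so it satisfies a Poincar\'e inequality (Bobkov (1999)). That is,
${\rm Var}f(\eta_k)\le C\,\E(\eta_kf'(\eta_k))^2$. By Jensen's inequality and
\eqref{jac}, for $k\ne i$,
\[
\delta_{ik}^2:=\E'(\hat y_i-\E_k\hat y_i)^2
\le\theta_i^{-2}\,\E'(W_i-\E_kW_i)^2\le Cm_{ik}^2/\theta_i^2 .
\]
The Efron--Stein inequality gives $\E'\hat y_i^2\le\sum_{k\ne i}\delta_{ik}^2$.
Hence $\E'|\hat y|\le CR$. Together with \eqref{self} it also gives
$\E'(W_i-\eta_i\theta_i)^2\le C\sum_km_{ik}^2$, which proves the second assertion.

Finally let $i\ne k$. In $\E'[(\eta_i-1)(\eta_k-1)\hat y_i\hat y_k]$ we may
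subtract $\E_k\hat y_i$ from $\hat y_i$, because in the term removed only the
centered factor $\eta_k-1$ depends on $\eta_k$. Likewise we may subtract
$\E_i\hat y_k$ from $\hat y_k$. By the Cauchy--Schwarz inequality the expectation
is then at most $\frac12\delta_{ik}\delta_{ki}$. Consequently
\[
\E'\Bigl(\sum_i(\eta_i-1)\hat y_i\Bigr)^2\le\sum_{i\ne k}\delta_{ik}^2\le CR^2 ,
\]
and all terms of \eqref{three} are at most $CR$. \qed

We also need to know how $\gamma_\theta$ depends on $\theta$.

\begin{lemma}\label{taylor}
Let $\theta_i=a_i(1+\eps_i)$, with $a_i,\theta_i>0$. With an absolute constant
$C$, we have $\|\gamma_\theta-\gamma_a\|\le C|\eps|$ and
\[
\int\Bigl|\frac{\gamma_\theta(x)}{\gamma_a(x)}-1
-2\sum_i\eps_i\Bigl(\frac{x_i}{a_i}-1\Bigr)\Bigr|\,\gamma_a(dx)\le C|\eps|^2 .
\]
\end{lemma}

\proof By scaling take $a\equiv1$. The linear term has $L^2(\gamma_1)$ norm
$\sqrt2|\eps|$, so both bounds are trivial for $|\eps|>1/2$. Otherwise the ratio
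is $\prod_i(1+f_i)$, where the variables
$f_i=(1+\eps_i)^{-2}e^{2x_i\eps_i/(1+\eps_i)}-1$ are independent and centered. By
Taylor's formula $f_i=2\eps_i(x_i-1)+O(\eps_i^2)$ in $L^2(\gamma_1)$. The products
of two or more $f_i$ are orthogonal. Their squared norms add up to at most
$e^s-1-s$, where $s=\sum_i\int f_i^2d\gamma_1\le C|\eps|^2$. This proves the second
bound, and the first follows from it. \qed

\section{Proof of Theorems \ref{main} and \ref{wall}}\label{s5}

\paragraph{Upper bounds}
Let $\eps_i=\theta_i/w(i)-1=\E'(W_i/w(i)-\eta_i)$ for $i\in I$. These variables
are centered, and $\E|\eps|^2\le C\sum_{i\in I}1/d_i$ by \eqref{l2}. The linear
term in Lemma \ref{taylor} averages to zero, so
$\|\E\gamma_\theta-\nu^N_I\|\le C\E|\eps|^2$. By Proposition \ref{cond},
\[
\|\mu^N_I-\E\gamma_\theta\|\le\P(|\eps|>1/2)+2\,\E\cE\le4\,\E|\eps|^2+C|I|/N .
\]
This proves Theorem \ref{main}(a).

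For Theorem \ref{wall} let $\rho=\max_i1/\xi_i$, and let ${\cal D}$ be the
Euclidean norm of $(\theta_i/w(i)-\xi_i)_{i\in I}$. By \eqref{l2},
$\|{\cal D}\|_2\le C(|I|/N)^{1/2}$. If $\rho{\cal D}\le1/2$, then
$w(i)/\theta_i\le2\rho$, and Proposition \ref{cond} and Lemma \ref{taylor} give
\[
\|\mu'-\gamma_{w\xi}\|\le C\rho(\cE+{\cal D}).
\]
If $\rho{\cal D}>1/2$ this bound is trivial. Since
$\P(\Gamma_j\le j/x)\le(j/x)^j/j!\le(e/x)^j$, we have $\P(\rho>x)\le C/x$ and so
$\|\rho\wedge x\|_2\le C\sqrt x$. Therefore
\[
\|\mu^N_I-\pi^N_I\|\le C/x+C(x|I|/N)^{1/2},
\]
and we choose $x=(N/|I|)^{1/3}$.

\paragraph{Sets of positive density}
Suppose that $\limsup|I|/N>0$. We show that neither $\|\mu_I^N-\nu_I^N\|$ nor
$\|\mu_I^N-\pi_I^N\|$ tends to zero, which completes the proof of Theorem
\ref{wall}. Distances decrease when $I$ is reduced. Passing to subsets and
subsequences, and reflecting if necessary, we may assume that $I\subset[1,L/2]$
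has a single parity. We may also assume that $N^{-1}\sum_{i\in I}\delta_{i/L}$
converges to a nonzero measure $\phi$. This measure has a bounded density.

For continuous $f$ let $S(x)=N^{-5/2}\sum_{i\in I}f(i/L)(x_i-w(i))$. The fourth
moments of $S(w\eta)$ and $S(w\eta\xi)$ are bounded, because
$\|\xi_i-1\|_4\le Cd_i^{-1/2}$. By Lemma \ref{ui} and convexity,
$(S(W)-S(w\eta))^2$ is uniformly integrable. So $S^2$ is uniformly integrable
under all three measures. If one of the two distances tended to zero, so would
the corresponding difference of second moments of $S$.

For $i<k$ in $I$ the covariance under $\pi^N$ is $w(i)w(k)/k$. By Theorem
\ref{cov} the two differences converge to
\[
\iint K(x,y)f(x)f(y)\,\phi(dx)\phi(dy)
\]
and to the same integral with $K-K'$ in place of $K$. Here $K'$ is symmetric and
$K'(x,y)=x(1-x)(1-y)$ for $x\le y$. On $\{x<y\}$ the function $K$ is harmonic and
not identically zero, whereas $K'$ is not harmonic. So $K$ and $K-K'$ are real
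analytic there and nonzero almost everywhere. In either case some $f$ makes the
integral nonzero.

\paragraph{The lower bound}
We prove Theorem \ref{main}(b). Discarding at most half of $I$, assume that it
has a single parity, and let $\ell=|I|\ge1$. Put
\[
S_0=\ell^{-1/2}\sum_{i\in I}(\eta_i-1),\qquad
S_1=\ell^{-1/2}\sum_{i\in I}\Bigl(\frac{W_i}{w(i)}-1\Bigr),\qquad Y=S_1-S_0 .
\]
By Theorem \ref{cov} and the continuity of $K$, for small $\delta$ and large $N$
we have $|\E S_1^2-\E S_0^2|\ge c\ell/N$ with $c>0$. To replace the square by a
bounded function, write
\[
s^2=\psi(s)+\chi(s),\qquad\psi(s)=2n^2(1-\cos(s/n)).
\]
Then $|\chi'(s)|\le|s|^3/n^2$ and $|\chi''(s)|\le4\wedge(s/n)^2$, so that
\begin{equation}\label{chi}
|\E\chi(S_1)-\E\chi(S_0)|\le|\E\chi'(S_0)Y|
+\E\Bigl[Y^2\Bigl(4\wedge\frac{(|S_0|+|Y|)^2}{n^2}\Bigr)\Bigr].
\end{equation}
Decompose
\[
Y=\ell^{-1/2}\sum_{i\in I}\eta_i\Bigl(\frac{\theta_i}{w(i)}-1\Bigr)
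+\ell^{-1/2}\sum_{i\in I}\frac{W_i-\eta_i\theta_i}{w(i)} .
\]
The first part has mean zero given $\eta_I$. The second has $L^2$ norm at most
$C\ell/N$, by Proposition \ref{cond}. As $\E S_0^6\le C$, the first term on the
right of \eqref{chi} is at most $C\ell/(n^2N)$. By Lemma \ref{ui} and convexity,
the variables $NY^2/\ell$ are uniformly integrable. So the second term, divided
by $\ell/N$, tends to zero as $n\to\infty$, uniformly in $N$ and $I$. For a fixed
large $n$ we obtain $|\E\psi(S_1)-\E\psi(S_0)|\ge c\ell/(2N)$. Since
$0\le\psi\le4n^2$, this proves (b).

\paragraph{The criterion}
We prove Theorem \ref{main}(c). Each of its two conditions implies $|I|=o(N)$.
For the first this was shown above, and for the second it follows from
$\cH(I)\ge|I|^2/L^2$. By Theorem \ref{wall} we may therefore replace $\mu^N$ by
$\pi^N$.

Let $s_n=2^{-n}|\{i\in I:2^n\le d_i<2^{n+1}\}|$. Then
\begin{equation}\label{dyadic}
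\frac14\sum_ns_n^2\le\cH(I)\le\sum_{i,k\in I}\frac{(d_id_k)^{-1/2}}{d_i\vee d_k}
\le\sum_{n,n'}s_ns_{n'}2^{-|n-n'|/2}\le C\sum_ns_n^2 .
\end{equation}
In particular $\cH(I)\to0$ if and only if this holds in each of the four
classes. Both $\pi^N$ and $\nu^N$ are products over the classes, so it suffices
to treat one class, say with $d_j=j$. Let now $\eps_j=\Gamma_j/j-1$. After
rescaling, we have to compare $\E\gamma_{1+\eps}$ with $\gamma_1$ on $I$. We have
\begin{equation}\label{bern}
\E\eps_j\eps_k=\frac1{j\vee k},\qquad\|\eps_j\|_4\le\frac C{\sqrt j},\qquad
\P(|\eps_j|>x)\le2e^{-jx^2/4}\quad(0\le x\le1).
\end{equation}
Put $c_j=\sum_{k\in I}(jk)^{-1/2}(j\vee k)^{-1}$ and $\cH'=\sum_{j\in I}c_j$. Then
$c_j\le C/j$, and $\cH'\le C\cH(I)$ by \eqref{dyadic}.

Suppose $\cH(I)\to0$. Then $\min I\to\infty$, and the event
$A=\{|\eps_j|\le j^{-1/3}\hbox{ for all }j\in I\}$ has probability tending to one.
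Let $f=\E(\one_A\gamma_{1+\eps})/\gamma_1$. Since $\int f\,d\gamma_1\to1$, it
suffices to show that $\int f^2d\gamma_1\to1$. Take an independent copy
$(\eps',A')$ and put $Z=\sum_{j\in I}\eps_j\eps'_j$. A gamma integral gives
\[
\int f^2d\gamma_1=\E\Bigl[\one_{A\cap A'}\prod_{j\in I}(1-\eps_j\eps_j')^{-2}\Bigr]
=(1+o(1))\,\E\bigl[\one_{A\cap A'}e^{2Z}\bigr].
\]
Now $\E Z^2=\cH(I)\to0$, so we only need $\E(\one_{A'}e^{4Z})$ to be bounded. We
have $Z=\sum_nb_n(\Gamma_n-\Gamma_{n-1}-1)$, with $\Gamma_0=0$ and
$b_n=\sum_{j\in I,\,j\ge n}\eps'_j/j$. On $A'$, for large $N$, all $|b_n|\le1/8$,
and so $\E(e^{4Z}|\eps')\le\exp(16\sum_nb_n^2)$. Moreover
\[
\sum_nb_n^2=\sum_{j,k\in I}\frac{\eps_j'\eps_k'}{j\vee k}
\le\sum_{j\in I}c_j\,j(\eps'_j)^2 .
\]
Jensen's inequality with the weights $c_j/\cH'$ bounds $\E(\one_{A'}e^{4Z})$ by
$\max_{j\in I}\E[\one_{A}\exp(16\cH'j\eps_j^2)]$. This is bounded, by
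\eqref{bern} and $\cH'\to0$.

Conversely, suppose $\cH(I)\ge\delta>0$ along a subsequence. If some fixed $j$
belongs to infinitely many of these sets, the distance does not tend to zero,
because the two marginals at $j$ have different variances. So assume
$\min I\to\infty$. Removing the largest point of $I$ lowers $\cH(I)$ by at most
$2$, so we may also assume $\cH(I)\le\delta+2$. Consider
\[
Q(x)=\sum_{j,k\in I,\ j\ne k}\frac{(x_j-1)(x_k-1)}{j\vee k}.
\]
Under $\gamma_1$ it has mean zero and bounded variance. Under the mixture its
mean is $\cH(I)-\sum_{j\in I}j^{-2}\ge\delta-o(1)$. Writing
$x_j-1=(\eta_j-1)(1+\eps_j)+\eps_j$ splits $Q$ into parts of degree two, one and
zero in $\eta-1$. By \eqref{bern} their second moments are at most $C\cH(I)$,
$C\sum_{j\in I}jc_j^2\le C\cH'$ and $C(\cH')^2$. Thus $Q$ is bounded in $L^2$
under both laws, while its two means stay apart. So the distance does not tend
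to zero. \qed

\paragraph{Proof of Corollary \ref{window}}
The bound $O(1/N)$ follows from Theorem \ref{main}(a) and Lemma \ref{taylor}.
The distance increases with the window, so for the rest it suffices to consider
$\ell_N=o(N)$ with $\ell_N\to\infty$. Then $\mu^N$ may be replaced by $\nu^N$. The
Hellinger affinity of two gamma laws with shape $2$ and means $a,b$ is
$1-(a-b)^2/(a+b)^2$. Hence the distance tends to zero if and only if
\[
\sum_{i\in I}\Bigl(\frac{w(i)}{N^2r(1-r)}-1\Bigr)^2\to0 .
\]
Up to $o(1)$, this sum is of order $\ell_N^3/N^2$ for $r\ne1/2$ and of order
$\ell_N^5/N^4$ for $r=1/2$. \qed

\section{Proof of Theorem \ref{general}}\label{s6}

Define $p_z(x)$ and $\cU_n$ as in Section \ref{s3}, now from the fractions $q$
and the set $\Lambda$. Then $W=W^\Lambda$ is again given by \eqref{series}. Let
$S_n$ be the random walk that jumps by $-y$ with probability $\E q(y)$, and let
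$\tau$ be its exit time from $\Lambda$. Its step is not deterministic, so
$\eps_n^2:=\sum_y\P_0(S_n=y)^2\to0$ by Plancherel's formula. We have
$w(x)=w^\Lambda(x)=\E_x\tau<\infty$, and $b=\max w\to\infty$ along our sequence
of sets.

We may take $V\equiv1$. Indeed, write $V-1$ as a bounded centered variable plus
a variable of $L^1$ norm at most $\delta$. In \eqref{series} the first part has
variance $O(b)$, and the second has $L^1$ norm at most $\delta b$. For
$V\equiv1$, $W(x)$ is in $L^2$ as before.

\paragraph{An orthogonal expansion}
Fix $x\in\Lambda$ and let $h_n(y)=\E p_{(y,-n)}(x)$, extended by zero outside
$\Lambda$. For $n\ge1$ and $y\in\Lambda$ put
\[
\phi_n(y)=\sum_{y'}q_{-n}(y,y')h_{n-1}(y+y')-h_n(y),\qquad
a_n=\sum_{y\in\Lambda}\E\phi_n(y)^2 .
\]
The $\phi_n(y)$ are independent and centered. Jensen's inequality gives
$a_n\le|h_{n-1}|^2-|h_n|^2$, and directly $a_1\le\lambda-|h_1|^2$. Therefore
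\begin{equation}\label{energy}
\sum_{n\ge1}a_n\le\lambda,\qquad\sum_{n>m}a_n\le|h_m|^2\le\eps_m^2 .
\end{equation}
Centering the fractions in the evolution and iterating, we get
\begin{equation}\label{expand}
W(x)=w(x)+\sum_{n\ge1}\sum_{y\in\Lambda}W_{-n}(y)\phi_n(y).
\end{equation}
The terms are orthogonal, because $W_{-n}$ depends only on the layers above
$-n$. Hence $\max_x\E W(x)^2\le b^2/(1-\lambda)$.

\paragraph{The infinite silo}
The bounds \eqref{energy} also hold for $\Lambda=\Z^d$, and the same expansion
gives $\E\zeta_n(x)^2=1+\sum_{s=1}^na_s\E\zeta_{n-s}(x)^2$. By induction this is
at most $1/(1-\lambda)$. As $\zeta_n(x)$ is a $(\cU_n)$-martingale, it converges
in $L^2$. The limits for two consecutive layers have the same law and satisfy
the weightless evolution, so this law is invariant.

Now start at layer $-n$ from iid loads with mean one and variance $v_0$. The
load of $(x,0)$ differs from $\zeta_n(x)$ by a centered variable, whose variance
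satisfies $v_n=v_0\eps_n^2+\sum_{s=1}^na_sv_{n-s}$. So $v_n$ is bounded and
$\limsup v_n\le\lambda\limsup v_n$, whence $v_n\to0$. If the iid law is
invariant, it is therefore the law of $\zeta$.

\paragraph{Remote layers}
Let $\delta(n)$ be the supremum of $b^{-1}\|W(x)-\E(W(x)|\cU_n)\|_2$ over all
finite $\Lambda$ and $x\in\Lambda$. It is bounded and nonincreasing. Subtract from
\eqref{expand} its conditional expectation given $\cU_{n+m}$. In the layers
$-1,\dots,-m$ this replaces each load by a variable of norm at most $b\delta(n)$,
and the terms remain orthogonal. By \eqref{energy} the other layers contribute
at most $Cb\eps_m$. Thus
\[
\delta(n+m)\le\sqrt\lambda\,\delta(n)+C\eps_m .
\]
Letting $n$ and then $m$ tend to infinity, we find $\delta(n)\to0$.

\paragraph{Conclusion}
Fix $n$ and $x$. The variable $\E(W(x)|\cU_n)$ equals
$\sum_yw(y)p_{(y,-n)}(x)$ plus the contribution of the weights of the last $n$
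layers, which has mean at most $n$. Hence
\[
\E\bigl|\E(W(x)|\cU_n)-w(x)\zeta_n(x)\bigr|
\le n+\E_x|w(S_n)-w(x)|+b\,\P_x(\tau\le n).
\]
The first and last terms are $o(b)$. Since $w(y)=1+\E_yw(S_1)$ on $\Lambda$, every
pointwise limit point of $w/b$ is a bounded harmonic function for $S$. By the
theorem of Choquet and Deny (1960), such a function is invariant under
translation by each possible step of $S$. So the middle term is $o(b)$ too, and
\[
\limsup\,b^{-1}\E|W(x)-w(x)\zeta(x)|\le\delta(n)+\E|\zeta_n(x)-\zeta(x)| .
\]
The right side tends to zero as $n\to\infty$. \qed

\end{document}
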